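\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Exponential frames: a short proof]{A short self-contained construction of exponential frames on unbounded sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Nitzan--Olevskii--Ulanovskii theorem: if $S\subset\R$ has finite measure, then $L^2(S)$ has an exponential frame whose bounds are absolute multiples of $|S|$. The solution of the Kadison--Singer problem is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

This note returns to a theorem of Nitzan, Olevskii and Ulanovskii [NOU], who used the solution of the Kadison--Singer problem by Marcus, Spielman and Srivastava [MSS] to construct exponential frames on unbounded sets. We prove their theorem from first principles, using only calculus, linear algebra and Parseval's identity.

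For a discrete set $\Lambda\subset\R$, write $E(\Lambda)=\{e^{i\lambda t}\}_{\lambda\in\Lambda}$. This system is a frame in $L^2(S)$ with bounds $A,B>0$ if
\[
A\|F\|^2\le\sum_{\lambda\in\Lambda}|\langle F,e^{i\lambda t}\rangle|^2\le B\|F\|^2\qquad\forall F\in L^2(S).
\]

When $S$ is bounded, every sufficiently dense lattice gives a frame, although its bounds may be far larger than the measure $|S|$. When $S$ is unbounded, even the existence of a frame was unknown before [NOU]. Here is the main result of that paper, with the constants that our proof gives.

\begin{theorem}\label{main}
Let $S\subset\R$ be measurable, $0<|S|<\infty$. Then for some discrete set $\Lambda\subset\R$ the system $E(\Lambda)$ is a frame in $L^2(S)$ with bounds $|S|/23$ and $24|S|$.
\end{theorem}

As in [NOU], the set $\Lambda$ has a bounded number of points in intervals of unit length.

\begin{remark}
The proof in [NOU] has three layers. The first is the partition theorem of [MSS]. The second is an iteration of that theorem, with control of the accumulated losses. The third leads from Fourier matrices to unions of intervals, and then to compact, open, bounded and unbounded sets. Iterated partitions also underlie the later results of Freeman and Speegle [FS] on continuous frames, and of Bownik [Bo], who obtains nearly tight frames with separated frequencies.

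Below, one short induction (Lemma~\ref{round}) replaces the first two layers, including the proof of the partition theorem. The third layer becomes a single weak limit of the kind used in [NOU], because we select the exponentials directly in $L^2$ of an open set containing $S$.
\end{remark}

\begin{remark}
Our selection result, Lemma~\ref{select}, is a variant of a special case of the discrepancy theorem of Kyng, Luh and Song [KLS], which is the closest earlier work. The scheme of Section~2 is also borrowed. Averaging polynomials while controlling their logarithmic derivatives above the roots is the method of [MSS], which goes back to [BSS]. A product of two determinants controls both ends of the spectrum in [KLS], and multi-affine determinantal polynomials are used for paving in [LR] and [RS]. Lemma~\ref{mono} is a standard property of stable polynomials, see [Br], [MSS] and [T].

The step that appears to be new is the use of identity \eqref{key}. It turns the average into a difference of two values which can be compared by monotonicity alone. We therefore need no convexity of barrier functions, no theorems on stability preserving operators or common interlacing, and no mixed characteristic polynomials. There are also recent proofs of the Kadison--Singer theorem without interlacing. They use a potential defined by a matrix optimization problem ([EJ], [K]) or small-ball inequalities [AS], and are considerably longer. Unlike [EJ] and [K], we do not obtain an efficient algorithm.
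\end{remark}

\section{Well-invertible subsystems}

Call a polynomial $P(u,z)$ with real coefficients, $z=(z_1,\dots,z_r)$, $r\ge0$, \emph{admissible} if it is monic as a polynomial in $u$, has degree at most one in each $z_j$, and has no zeros in
\[
D:=\{(u,z):\ \Im u>0,\ \Im z_1\ge0,\dots,\Im z_r\ge0\}.
\]
Write $\partial_j=\partial/\partial z_j$ and $\Phi_j:=\partial_jP/P$. If $e_j$ is the $j$-th coordinate vector, then wherever $P(u,z)\ne0$ we have
\begin{equation}\label{shift}
P(u,z+\zeta e_j)=P(u,z)\bigl(1+\zeta\,\Phi_j(u,z)\bigr).
\end{equation}
For $(u,z)\in D$, this does not vanish when $\Im\zeta\ge0$. So either $\Phi_j=0$, or the root $\zeta=-1/\Phi_j$ has negative imaginary part. That is,
\begin{equation}\label{pick}
\text{at each point of $D$, either}\quad\Phi_j=0\quad\text{or}\quad\Im\Phi_j<0.
\end{equation}

Let $U(P)$ be the set of points \emph{above the roots} of $P$, that is, of real points $(u,z)$ such that $P(u',z)>0$ for all $u'\ge u$.

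\begin{lemma}\label{mono}
Let $P$ be admissible. A point of $U(P)$ stays in $U(P)$ when any of its coordinates is increased. On $U(P)$, each $\Phi_j$ is non-increasing in every variable, and $\partial_jP\ge0$, $\partial_k\partial_jP\ge0$ for all $j,k$.
\end{lemma}

\begin{proof}
Take a real point where $P\ne0$, and add $i\epsilon$ to one of the variables, with $\epsilon>0$ small. The new point lies in the closure of $D$, so $\Im\Phi_j\le0$ there by \eqref{pick}. Dividing by $\epsilon$ and letting $\epsilon\to0$, we see that the derivative of $\Phi_j$ in that variable is non-positive at the original point.

Now let $(u,z)\in U(P)$. The function $\Phi_j(\cdot,z)$ is non-increasing on $[u,\infty)$, and it tends to zero at infinity because $P$ is monic. Hence it is non-negative there, and \eqref{shift} gives $(u,z+\zeta e_j)\in U(P)$ for $\zeta\ge0$. This proves all the claims except the last. For that one, note that the affine function $\zeta\mapsto\partial_jP(u,z+\zeta e_k)$ is non-negative on $[0,\infty)$, so its slope is non-negative.
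\end{proof}

Fix $0<p<1$, and let $s$ be the positive root of $s^2+2s=p(1-p)$. Then $s<p/2$. Define three points of $\R^2$:
\[
c:=(s+p,\ s+1-p),\qquad a:=c-(1,0),\qquad b:=c-(0,1).
\]
Every polynomial $f(x,y)$ of degree at most one in each variable satisfies
\begin{equation}\label{key}
pf(a)+(1-p)f(b)=\Bigl(1+\frac s2\Bigr)f(0,0)-\frac s2\,f(-2,-2).
\end{equation}
Indeed, for $f=1,x,y,xy$ both sides are equal to $1$, $s$, $s$ and $s^2-p(1-p)=-2s$, respectively.

\begin{lemma}\label{round}
Let $P(u,z_1,\dots,z_{2m})$ be admissible. Assume that $(u_0,0)\in U(P)$ and that $\Phi_j(u_0,0)<1/4$ for all $j$. Then $(u_0,w)\in U(P)$ for some $w\in\{a,b\}^m\subset\R^{2m}$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. For $m\ge1$ write $P=P(u,z,x,y)$, where $x,y$ are the last two variables and $z$ now has $2m-2$ coordinates. Put
\[
Q(u,z):=pP(u,z,a)+(1-p)P(u,z,b).
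\]
By \eqref{shift}, wherever $P(u,z,c)\neq0$ we have
\begin{equation}\label{factor}
Q(u,z)=P(u,z,c)\bigl[1-p\,\Phi_x(u,z,c)-(1-p)\,\Phi_y(u,z,c)\bigr].
\end{equation}
If $(u,z)\in D$, then $P(u,z,c)\ne0$, and by \eqref{pick} the bracket either equals $1$ or has positive imaginary part. Also, $Q$ is monic in $u$ and has degree at most one in each $z_j$. So $Q$ is admissible.

\smallskip
\emph{Step 1: $Q$ satisfies the remaining assumptions.} Set $P_0:=P(u,z,0,0)$ and $P_1:=P(u,z,-2,-2)$. Throughout this step we evaluate at $z=0$ and $u\ge u_0$, and the functions $\Phi_x,\Phi_y,\Phi_j,\partial_x\partial_yP$ are taken at $x=y=0$. By Lemma~\ref{mono}, the first three are less than $1/4$ and the last is non-negative. Therefore
\[
P_1=P_0\,(1-2\Phi_x-2\Phi_y)+4\,\partial_x\partial_yP>0 .
\]
Thus $(u_0,0,-2,-2)\in U(P)$, and Lemma~\ref{mono} applies as $(x,y)$ increases from $(-2,-2)$ to $(0,0)$. It gives
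\[
P_1\le P_0,\qquad \frac{\partial_jP_1}{P_1}\ge\frac{\partial_jP_0}{P_0}=\Phi_j .
\]
By \eqref{key}, $Q=(1+s/2)P_0-(s/2)P_1$ as polynomials. Hence $Q\ge P_0>0$ and
\[
\partial_jQ\le\Bigl(1+\frac s2\Bigr)\Phi_jP_0-\frac s2\,\Phi_jP_1=\Phi_j\,Q<\frac Q4,
\]
as required. By the induction hypothesis, $(u_0,w)\in U(Q)$ for some $w\in\{a,b\}^{m-1}$.

\smallskip
\emph{Step 2: one of $(u_0,w,a)$ and $(u_0,w,b)$ lies in $U(P)$.} We first show that $(u_0,w,c)\in U(P)$. If not, the monic polynomial $P(\cdot,w,c)$ has a largest real root $u_1\ge u_0$. For $u>u_1$ we have $(u,w,c)\in U(P)$, so $Q(u,w)\le P(u,w,c)$ by \eqref{factor} and Lemma~\ref{mono}. Letting $u\to u_1$ gives $Q(u_1,w)\le0$, which contradicts $(u_0,w)\in U(Q)$.

It follows that the bracket in \eqref{factor} is positive at $(u_0,w)$. So one of $\Phi_x,\Phi_y$ is less than $1$ at $(u_0,w,c)$, and by Lemma~\ref{mono} it remains so at $(u,w,c)$ for all $u\ge u_0$. By \eqref{shift} with $\zeta=-1$, we get $(u_0,w,a)\in U(P)$ in the first case and $(u_0,w,b)\in U(P)$ in the second.
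\end{proof}

We now apply this to a finite system of vectors.

\begin{lemma}\label{select}
Let $0<p<1$ and $\delta>0$, and let $v_1,\dots,v_m$ be vectors in a complex Hilbert space $H$ with $\|v_k\|^2\le\delta$. Then there is a set $J\subset\{1,\dots,m\}$ such that for all $h\in H$,
\[
\frac p2\sum_{k=1}^m|\langle h,v_k\rangle|^2-5\delta\|h\|^2
\le\sum_{k\in J}|\langle h,v_k\rangle|^2
\le\frac{3p}2\sum_{k=1}^m|\langle h,v_k\rangle|^2+5\delta\|h\|^2 .
\]
\end{lemma}

\begin{proof}
After rescaling, and projecting $h$ onto the span of the $v_k$, we may assume that $\delta=1$ and $n:=\dim H<\infty$. Let $T_kh:=\langle h,v_k\rangle v_k$, and consider
\[
P(u,x_1,y_1,\dots,x_m,y_m):=\det\Bigl(uI+\sum_kx_kT_k\Bigr)\det\Bigl(uI+\sum_ky_kT_k\Bigr).
\]
This polynomial is monic in $u$. It is real since the $T_k$ are self-adjoint, and it has degree at most one in $x_k$ and in $y_k$ since $T_k$ has rank at most one. At a point of $D$, each of the two operators $M$ under the determinants satisfies $\Im\langle Mh,h\rangle\ge(\Im u)\|h\|^2$, and so is invertible. Thus $P$ is admissible.

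We have $P(u,0)=u^{2n}$, so $(5,0)\in U(P)$, and
\[
\Phi_{x_k}(5,0)=\Phi_{y_k}(5,0)=\|v_k\|^2/5<1/4 .
\]
Lemma~\ref{round} gives $w=(w_1,\dots,w_m)\in\{a,b\}^m$ with $(5,w)\in U(P)$. Put $J:=\{k:w_k=a\}$, $T_J:=\sum_{k\in J}T_k$ and $T:=\sum_{k=1}^mT_k$. Since $b=(s+p,s-p)$ and $a=b+(-1,1)$, we obtain
\[
\det\bigl(uI+(s+p)T-T_J\bigr)\det\bigl(uI+(s-p)T+T_J\bigr)>0\qquad\forall u\ge5 .
\]
So neither $(s+p)T-T_J$ nor $(s-p)T+T_J$ has an eigenvalue in $(-\infty,-5]$. Hence
\[
(p-s)T-5I\le T_J\le(p+s)T+5I,
\]
and it remains to recall that $s<p/2$.
\end{proof}

\section{Auxiliary results}

We use the Fourier transform
\[
\hat F(x):=\int_\R F(t)e^{-ixt}\,dt .
\]
If $F\in C_c^\infty(\R)$, then $\hat F$ is continuous, and integration by parts gives $|\hat F(x)|^2=O(x^{-2})$. For a positive integer $N$, set
\[
\Gamma_N:=\Bigl\{\frac{2\pi k}N:\ k\in\Z,\ |k|\le N^2\Bigr\},\qquad
R_N(F):=\frac1N\sum_{\lambda\in\Gamma_N}|\hat F(\lambda)|^2 .
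\]
Once $[-N/2,N/2]$ contains the support of $F$, Parseval's identity on this interval shows that
\begin{equation}\label{parseval}
0\le\|F\|^2-R_N(F)=\frac1N\sum_{|k|>N^2}\Bigl|\hat F\Bigl(\frac{2\pi k}N\Bigr)\Bigr|^2=O\Bigl(\frac1N\Bigr).
\end{equation}

We also need the usual compactness property of point sets. Points may merge in the limit, so we keep track of multiplicities.

\begin{lemma}\label{limit}
Let $K,\eta>0$, and let $\Lambda_N\subset\R$ be a sequence of sets, each having at most $K$ points in every interval of length $\eta$. Then there are a set $\Lambda\subset\R$, with a bounded number of points in intervals of unit length, and integers $\nu(\lambda)\ge1$, $\lambda\in\Lambda$, such that along a subsequence
\[
\sum_{\lambda\in\Lambda_N}|\hat F(\lambda)|^2\to\sum_{\lambda\in\Lambda}\nu(\lambda)|\hat F(\lambda)|^2\qquad\forall F\in C_c^\infty(\R).
\]
\end{lemma}

\begin{proof}
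By a diagonal argument, choose a subsequence such that for every $l\in\Z$ the number of points of $\Lambda_N$ in $[l\eta,(l+1)\eta)$ is eventually constant, and these points, listed in increasing order, converge. This produces at most $K$ limits for each $l$, all lying in $[l\eta,(l+1)\eta]$. Let $\Lambda$ be the set of all the limits, and let $\nu(\lambda)$ be the number of times $\lambda$ occurs among them. The $l$-th interval contributes $O(1/(1+l^2))$ to the sum over $\Lambda_N$, uniformly in $N$. So the lemma follows by dominated convergence.
\end{proof}

\section{Proof of Theorem 1}

Choose an open set $\Omega\supset S$ whose measure $\delta:=|\Omega|$ is at most $24|S|/23$. Functions on $S$ or $\Omega$ are extended by zero to $\R$. Every exponential $e^{i\lambda t}$ has squared norm $\delta$ in $L^2(\Omega)$. For $N>12\delta$, apply Lemma~\ref{select} to the system $E(\Gamma_N)$ in $L^2(\Omega)$ with $p=12\delta/N$. We get a set $\Lambda_N\subset\Gamma_N$ such that for all $F\in L^2(\Omega)$,
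\begin{equation}\label{finite}
\delta\bigl(6R_N(F)-5\|F\|^2\bigr)\le\sum_{\lambda\in\Lambda_N}|\hat F(\lambda)|^2\le\delta\bigl(18R_N(F)+5\|F\|^2\bigr).
\end{equation}

Fix $G\in C_c^\infty(\Omega)$ with $\hat G(0)=2$, and $\eta>0$ such that $|\hat G|\ge1$ on $[0,\eta]$. Let $N$ be so large that $[-N/2,N/2]$ contains the support of $G$. For $F(t)=e^{ixt}G(t)$ we have $\hat F(\lambda)=\hat G(\lambda-x)$, and $R_N(F)\le\|G\|^2$ by \eqref{parseval}. So \eqref{finite} gives
\[
\#\bigl(\Lambda_N\cap[x,x+\eta]\bigr)\le23\,\delta\|G\|^2\qquad\forall x\in\R .
\]
Thus Lemma~\ref{limit} applies. Using it together with \eqref{parseval}, we pass to the limit in \eqref{finite} and obtain, for all $F\in C_c^\infty(\Omega)$,
\begin{equation}\label{weighted}
\delta\|F\|^2\le\sum_{\lambda\in\Lambda}\nu(\lambda)|\hat F(\lambda)|^2\le23\,\delta\|F\|^2 .
\end{equation}

Since $\Omega$ is open, $C_c^\infty(\Omega)$ is dense in $L^2(\Omega)$. Every finite partial sum in \eqref{weighted} is continuous on $L^2(\Omega)$, so the upper estimate holds for all $F\in L^2(\Omega)$. The whole sum is then the square of a continuous seminorm, so the lower estimate extends to $L^2(\Omega)$ as well.

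It remains to remove the multiplicities. Given $\lambda\in\Lambda$, take $F(t)=e^{i\lambda t}$, $t\in\Omega$, in \eqref{weighted}. Since $\hat F(\lambda)=\|F\|^2=\delta$, we find that $\nu(\lambda)\le23$. Consequently,
\[
\frac{\delta}{23}\|F\|^2\le\sum_{\lambda\in\Lambda}|\hat F(\lambda)|^2\le23\,\delta\|F\|^2\qquad\forall F\in L^2(\Omega).
\]
In particular this holds for $F\in L^2(S)$. As $|S|\le\delta\le24|S|/23$, Theorem~\ref{main} is proved. \qed

\section{References}

\noindent [AS] E. Akbas, S. Sra. Boolean small-ball inequalities for discrepancy theory. arXiv:2609.20785.

\medskip\noindent [BSS] J. Batson, D. A. Spielman, N. Srivastava. Twice-Ramanujan sparsifiers. SIAM Rev. 56 (2014), 315--334.

\medskip\noindent [Bo] M. Bownik. Selector form of Weaver's conjecture and frame sparsification. arXiv:2405.18235.

\medskip\noindent [Br] P. Br\"and\'en. Polynomials with the half-plane property and matroid theory. Adv. Math. 216 (2007), 302--320.

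\medskip\noindent [EJ] E. Ezeunala, H. Jiang. Kadison--Singer in deterministic polynomial time. arXiv:2609.17266.

\medskip\noindent [FS] D. Freeman, D. Speegle. The discretization problem for continuous frames. Adv. Math. 345 (2019), 784--813.

\medskip\noindent [K] T. Kathuria. A walk from free probability to matrix discrepancy II: Weaver's problem and the Kadison--Singer conjecture. arXiv:2609.18913.

\medskip\noindent [KLS] R. Kyng, K. Luh, Z. Song. Four deviations suffice for rank 1 matrices. Adv. Math. 375 (2020), 107366.

\medskip\noindent [LR] J. Leake, M. Ravichandran. Mixed determinants and the Kadison--Singer problem. arXiv:1609.04195.

\medskip\noindent [MSS] A. W. Marcus, D. A. Spielman, N. Srivastava. Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem. Ann. of Math. 182 (2015), 327--350.

\medskip\noindent [NOU] S. Nitzan, A. Olevskii, A. Ulanovskii. Exponential frames on unbounded sets. Proc. Amer. Math. Soc. 144 (2016), 109--118.

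\medskip\noindent [RS] M. Ravichandran, N. Srivastava. Asymptotically optimal multi-paving. Int. Math. Res. Not. (2021).

\medskip\noindent [T] T. Tao. Real stable polynomials and the Kadison--Singer problem. Blog post, What's new, November 2013.

\end{document}
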